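\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aff}{\mathbf{A}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{A short proof of the geometric presentation theorem in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Panin's geometric presentation theorem over a
discrete valuation ring of mixed characteristic. Smoothness is obtained by adding
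$p$-th powers to \'etale coordinates. No Bertini theorem or blow-up is needed, and
finite, infinite and imperfect residue fields are treated at once.
Panin's moving lemma and his theorem on Cousin complexes are deduced.
\end{abstract}

\section{Introduction}

The preprint \cite{Pa1} rests on one geometric statement, \cite[Theorem 3.1]{Pa1},
whose proof is deferred there. We restate it as Theorem \ref{pres} and prove it
in Section \ref{sec:proof}. The tools are prime avoidance, the Chinese remainder
theorem and a dimension count.

The closest earlier results known to us are the following.
\v{C}esnavi\v{c}ius \cite[Variant 3.7]{C} constructs the smooth fibration $q$ of
Theorem \ref{pres} over any semi-local Dedekind ring, but not the finite morphism
$\Pi$. He uses Gabber's Bertini theorem \cite{Ga} and, because of imperfect residue
fields, a version of the Gabber--Gros--Suwa presentation theorem.
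Guo and Panin \cite{GP1} obtain both $q$ and $\Pi$ for smooth projective schemes.
They use Poonen's Bertini theorem \cite{Po} and weighted blow-ups, and they treat
finite and infinite residue fields separately. Panin and Stavrova
\cite[Section 4]{PS} choose equations one at a time on the closed fibre, as we do,
to construct a finite morphism that is \'etale at a given point.

Our main device is borrowed from Kedlaya \cite{K}: adding a $p$-th power moves the
zeros of a function without changing its differential. Achinger \cite{Ac} traces
it back to Abhyankar, and it also underlies \cite{Ga} and \cite{Po}.
What we add is a way to use it directly over a d.v.r. It makes the fibration smooth
along the whole closed fibre of an affine open set chosen in advance.
The non-smooth locus then lies in the generic fibre. One more hypersurface
removes it, and the equation of that hypersurface also gives $\Pi$.

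Sections \ref{sec:moving} and \ref{sec:cousinproof} deduce
\cite[Corollary 3.2, Theorems 3.4 and 4.7]{Pa1}. The methods of these two sections are
known; see \cite{OP}, \cite{Pa2}, \cite[Section 6]{C}, \cite{GP2} and
\cite[Section 9]{Pa1}. No result of these papers is assumed. We do not treat the variant
\cite[Corollary 3.3]{Pa1} or the applications to particular cohomology theories.

\section{Agreements}\label{sec:agr}

The following data are fixed.

\medskip\noindent
$A$ is a d.v.r. with uniformizer $\pi$, fraction field $K$ of characteristic zero and
residue field $k$ of characteristic $p>0$;\\
$V=\Spec A$, and $T_v$, $T_K$ are the closed and the generic fibre of a $V$-scheme $T$;\\
$X$ is an irreducible smooth $A$-scheme admitting a finite surjective $A$-morphism
$X\to\Aff^d_A$, where $d\geq1$;\\
$X'\subseteq X$ is an open subscheme such that $X'_v$ is dense in $X_v$;\\
$\bx$ is a non-empty finite set of closed points of $X'$, which may lie in either fibre;\\
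$U=\Spec\cO_{X,\bx}$, and $\eta$ is its generic point;\\
$Z\subset X'$ is a closed subset of codimension at least $2$;\\
$Y\subset X'$ is a closed subset containing no irreducible component of $X'_v$.

\medskip
The sets $Y$ and $Z$ may be empty. Closed subsets carry the reduced structure.
A set of negative dimension is empty.

Let $\bar X$ be the normalization of $\Pro^d_A$ in the function field of $X$.
It is finite over $\Pro^d_A$, and $X$ is the preimage of $\Aff^d_A$.
Hence $\dim(\bar X-X)_v\leq d-1$. A bar over a subset of $\bar X$ denotes its closure.

Fix a projective embedding of $\bar X$ over $A$, with homogeneous coordinate ring
$R=\bigoplus R_n$. A \emph{form} is an element of some $R_n$ with $n\geq1$.
For a form $s$ and a subscheme $T\subseteq\bar X$ put $T_s=T-\{s=0\}$.
If $T$ is closed, then $T_s$ is affine.

\section{Geometric theorems}

\begin{thm}[geometric presentation]\label{pres}
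There are an affine open $X^\circ\subseteq X'$ containing $\bx$, an affine open
$S\subseteq\Aff^{d-1}_A\subseteq\Pro^{d-1}_A$ and a smooth $A$-morphism
$$q:X^\circ\to S$$
with the following properties:\\
(1) there is a finite surjective $S$-morphism $\Pi:X^\circ\to\Aff^1_S$;\\
(2) $Z^\circ=Z\cap X^\circ$ is finite over $S$;\\
(3) $Y^\circ=Y\cap X^\circ$ is quasi-finite over $S$, and $Y^\circ_v\neq\emptyset$
if $Y_v\neq\emptyset$;\\
(4) the sheaf $\Omega_{X^\circ/A}$ is free.
\end{thm}

\begin{rem}
This contains \cite[Theorem 3.1]{Pa1}. The proviso $Y_v\neq\emptyset$ is
plainly necessary, and it is tacit there. We do not need three further
assumptions of \cite{Pa1}: that $X'$ is affine, that it contains no component
of $X_v$, and that every component of $Z$ meets $\bx$.
\end{rem}

The theorem has the following two consequences. In both, $can$ is the inclusion
$U'\hookrightarrow X'$, and $i_0$, $i_1$ are the sections $0$ and $1$ of $\Aff^1_{U'}$.

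\begin{cor}\label{traces}
There are an affine open $U'\subseteq X'$ containing $\bx$, an irreducible smooth
$A$-scheme $\cX$ with $\omega_{\cX/V}\cong\cO_{\cX}$, and $A$-morphisms
$$\Aff^1_{U'}\xleftarrow{\ \tau\ }\cX\xrightarrow{\ p_X\ }X',\qquad \Delta:U'\to\cX,$$
such that $\tau$ is finite and surjective and, with $\cY=p_X^{-1}(Y)$:\\
(0) $\cY$ is quasi-finite over $U'$;\\
(1) $\tau\circ\Delta=i_0$ and $p_X\circ\Delta=can$;\\
(2) $\cD_1=\tau^{-1}(\{1\}\times U')$ does not meet $\cY$;\\
(3) $\tau^{-1}(\{0\}\times U')=\Delta(U')\sqcup\cD'_0$, where $\cD'_0$ does not meet $\cY$.
\end{cor}

\begin{thm}[moving lemma]\label{moving}
Suppose $Z$ has pure codimension $c\geq2$. Then there are an affine open
$U'\subseteq X'$ containing $\bx$, a closed subset $Z^{new}\supseteq Z$ of $X'$ of pure
codimension $c-1$, and a morphism of pointed Nisnevich sheaves on smooth $V$-schemes
$$\Phi:(\Aff^1\times U')/(\Aff^1\times(U'-Z^{new}))\to X'/(X'-Z)$$
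such that $\Phi\circ i_0$ is induced by $can$ and $\Phi\circ i_1$ is the constant
morphism to the base point.
\end{thm}

\section{A general result on Cousin complexes}

Let $E$ be a continuous $\mathbb Z$-graded cohomology theory on essentially smooth
$V$-schemes, as in \cite[Section 4]{Pa1}. Thus $E$ has long exact sequences of pairs,
satisfies \'etale excision and homotopy invariance, and takes filtered limits with
affine \'etale transition maps to colimits. Write $E^m_{\geq c}(U)$ for the colimit of the
groups $E^m_T(U)$ over closed $T\subseteq U$ of codimension at least $c$.
Write $E^m_{(c)}(U)$ for the sum of the groups $E^m_z(\Spec\cO_{U,z})$ over the points
$z\in U$ of codimension $c$.

\begin{thm}\label{cousin}
Let $\bx$ consist of closed points of $X$. For all $m$ and all $c\geq1$ the map
$E^m_{\geq c+1}(U)\to E^m_{\geq c}(U)$ is zero, and the sequence
$$0\to E^m_{\geq c}(U)\to E^m_{(c)}(U)\to E^{m+1}_{\geq c+1}(U)\to0$$
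is exact. The Cousin complex
$$0\to E^m(U)\to E^m(\eta)\to E^{m+1}_{(1)}(U)\to E^{m+2}_{(2)}(U)\to\cdots$$
is exact at all terms other than $E^m(U)$ and $E^{m+1}_{(1)}(U)$.
\end{thm}

\section{Proof of Theorem \ref{pres}}\label{sec:proof}

We use two standard facts about forms.

\begin{lem}\label{forms}
Let $T\subseteq\bar X$ be closed.\\
(a) Given finitely many points outside $T$, there is a form that vanishes on $T$
and at none of these points.\\
(b) Let $s_0,\dots,s_r$ be forms with no common zero on $T_v$, and suppose
$\deg s_i=e_i\deg s_0$ for integers $e_i$. Then
$(s_1/s_0^{e_1},\dots,s_r/s_0^{e_r}):T_{s_0}\to\Aff^r_A$ is finite.
\end{lem}

\begin{proof}
Part (a) is homogeneous prime avoidance. In (b) the forms have no common zero on $T$,
since $T$ is proper over $V$. Put $e=e_1\cdots e_r$. The morphism
$[s_0^e:s_1^{e/e_1}:\dots:s_r^{e/e_r}]:T\to\Pro^r_A$ is proper and affine, hence finite.
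So $\cO(T_{s_0})$ is finite over the $A$-algebra generated by certain powers of the
functions $s_i/s_0^{e_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pres}]
We shall construct forms $s_0,\dots,s_d$. The first $d$ of them define $q$, and the
last one defines $\Pi$.

\medskip\noindent\emph{Step 1: \'etale coordinates.}
Enlarge $\bx$ so that it meets every irreducible component of $X'_v$, of $Z$ and of $Y_v$.
By Lemma \ref{forms}(a) there is a form $w$ such that $W=\bar X_w$ satisfies
$\bx\subset W\subseteq X'$. The value of a differential $dg$ at a point $x$ depends only on
$g$ modulo $\mathfrak m_x^2$. So the Chinese remainder theorem gives
$g_0,\dots,g_{d-1}\in\cO(W)$ whose differentials form a basis of $\Omega_{W/A}$ at every
point of $\bx$. Shrinking $W$ by Lemma \ref{forms}(a), we may assume that they form a
basis everywhere on $W$. Put
$$T=(\{w=0\}\cup\bar Y\cup\bar Z)_v,\qquad M=(\{w=0\}\cap\bar Z)_v.$$
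Then
\begin{equation}\label{dims}
\dim T\leq d-1,\qquad \dim M\leq d-2,\qquad \dim\bar Z_K\leq d-2.
\end{equation}
Indeed, $W_v$ is dense in $X_v$, so $\dim\{w=0\}_v\leq d-1$. A component of $\bar Y$ or
$\bar Z$ that dominates $V$ is flat over $V$, so its fibres have dimension at most $d-1$
or $d-2$ respectively. A component that lies in the closed fibre has dimension at most
$d-1$. If it is a component of $\bar Z$, then it meets $W$, so its intersection
with $\{w=0\}$ has dimension at most $d-2$.

\medskip\noindent\emph{Step 2: the closed fibre.}
We construct forms $s_0,\dots,s_{d-1}$ of degrees $p\,m_i\deg w$, with $m_0$ dividing each
$m_i$, such that
\begin{itemize}
\item[(i)] $s_0,\dots,s_{d-1}$ have no common zero on $T$;
\item[(ii)] $s_0$ vanishes on $M$ and at no point of $\bx_v$;
\item[(iii)] the functions $f_i=s_i/w^{pm_i}$ on $W$ satisfy $df_i\equiv dg_i\pmod\pi$.
\end{itemize}
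Suppose that the forms with index less than $i$ are chosen, and that their common zero set
$T_i$ in $T$ has dimension at most $d-1-i$. For $i=0$ we have $T_0=T$.
Choose a finite set $P$ of closed points of $\bar X_v$ that meets every component of
$T_i$ of dimension $d-1-i$. For $i=0$ choose $P$ to contain $\bx_v$ and to miss $M$,
as \eqref{dims} allows. Put
$$P'=\{y\in P\cap W:\ g_i(y)\neq0\}.$$
Lemma \ref{forms}(a) gives a form $u$ that vanishes on $P'$, and also on $M$ if $i=0$,
but at no point of $P-P'$. Replacing $u$ by a power, we may assume that
$\deg u=m_i\deg w$, where $m_i$ is a multiple of $m_0$ if $i>0$, and is so large that
$g_iw^{pm_i-1}$ is a form. Set
$$s_i=g_i\,w^{pm_i}+u^p .$$
The first summand vanishes on $\{w=0\}$. So at each point of $P$ exactly one of the two
summands is non-zero. Therefore $s_i$ has no zero in $P$, and $\dim T_{i+1}\leq d-2-i$.
After $d$ steps $T_d$ is empty, which is (i). For $i=0$ both summands vanish on $M$,
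which gives (ii). Finally $f_i=g_i+(u/w^{m_i})^p$ and $p\in\pi A$, which gives (iii).

Put $e_i=m_i/m_0$ and
$$q=(s_1/s_0^{e_1},\dots,s_{d-1}/s_0^{e_{d-1}}):\bar X_{s_0}\to\Aff^{d-1}_A.$$

\medskip\noindent\emph{Step 3: points in the generic fibre.}
This step is empty if $\bx\subset X_v$. We arrange that
\begin{itemize}
\item[(iv)] for each $x\in\bx_K$ one has $s_0(x)\neq0$, the morphism $q$ is smooth at $x$,
and $\bar Z\cap q^{-1}(q(x))\subseteq\{x\}$.
\end{itemize}
Properties (i)--(iii) depend only on the $s_i$ modulo $\pi$. Since $\pi A$ is infinite,
every coset of $\pi R_n$ is Zariski dense in $R_n\otimes_A\bar K$, where $\bar K$ is an
algebraic closure of $K$. We may therefore impose non-empty open conditions on the $s_i$.

First make $s_0$ non-zero on $\bx_K$, and fix it. Let $L$ be the $\bar K$-vector space of
tuples $(s_1,\dots,s_{d-1})$ of the given degrees, and let $\xi$ be a $\bar K$-point over
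$x\in\bx_K$. Forms of a given degree separate points and tangent vectors. Hence $q$ is smooth
at $\xi$ for all tuples in a non-empty open subset of $L$. For the same reason, if
$\zeta\neq\xi$ is a $\bar K$-point of $\bar Z_{s_0}$, then the equation $q(\zeta)=q(\xi)$
defines a linear subspace of codimension $d-1$ in $L$. As $\dim\bar Z_K\leq d-2$, the union
of these subspaces is not dense in $L$. Thus (iv) holds for a general tuple.

\medskip\noindent\emph{Step 4: the last form.}
Let $W'\subseteq W$ be the open set on which $df_0,\dots,df_{d-1}$ form a basis.
By (iii) it contains $W_v$. On $W_{s_0}$ we have
$q=(f_1/f_0^{e_1},\dots,f_{d-1}/f_0^{e_{d-1}})$, so $q$ is smooth on $W'_{s_0}$.
Let $\Sigma$ be the non-smooth locus of $q$ in $W_{s_0}$, and put
$$B=\{w=0\}\cup\bar\Sigma.$$
The open set $W'$ misses $\Sigma$, hence also $\bar\Sigma$. So $B$ does not meet $W_v$.
Moreover $\bar X_{s_0}-B=W_{s_0}-\Sigma$.

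By (i) and Lemma \ref{forms}(b), the morphism $q$ is finite on $\bar Y_{s_0}$ and on
$\bar Z_{s_0}$. Consider
$$Q=\bx\ \cup\ \bigl(\bar Z\cap q^{-1}(q(\bx))\bigr)\ \cup\ \{s_0=\dots=s_{d-1}=0\}_v.$$
The second set is finite. The third is projective over $k$ and, by (i), lies in the affine
scheme $W_v$; so it is finite too. By (ii) we have $(\bar Z_{s_0})_v\subseteq W_v$, and
hence $Q_v\subseteq W_v$. By (iv) we have $Q_K=\bx_K\subseteq W_{s_0}-\Sigma$.
Thus $Q$ is a finite set disjoint from $B$.

By Lemma \ref{forms}(a) there is a form $s_d$ that vanishes on $B$ and at no point of $Q$.
After passing to a power, $\deg s_d=e_d\deg s_0$ for an integer $e_d$. Put
$h=s_d/s_0^{e_d}$. The forms $s_0,\dots,s_d$ have no common zero on $\bar X_v$, so
$$\rho=(q,h):\bar X_{s_0}\to\Aff^{d-1}_A\times_V\Aff^1_A$$
is finite by Lemma \ref{forms}(b). The generic fibre of its source has dimension $d$.
So $\rho$ is dominant, and hence surjective.

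The set $q(\bar Z_{s_0}\cap\{h=0\})$ is closed, and it misses $q(\bx)$ because $s_d$ has no
zero in $Q$. Let $S$ be an affine neighbourhood of $q(\bx)$ disjoint from this set. Put
$$X^\circ=\rho^{-1}(S\times\Gm),\qquad \Pi=(q,\ h+h^{-1}).$$
The scheme $X^\circ$ is affine and contains $\bx$. It misses $B$, so it lies in
$W\subseteq X'$ and $q$ is smooth on it. The inclusion $X^\circ\subseteq W$ also gives (4).
The morphism $t\mapsto t+t^{-1}$ from $\Gm$ to $\Aff^1$ is finite and surjective, which
gives (1). By the choice of $S$ we have $Z^\circ=\bar Z\cap q^{-1}(S)$, which gives (2).
Finally, $Y^\circ$ is open in $\bar Y_{s_0}$, and $\bx$ meets every component of $Y_v$.
This gives (3).
\end{proof}

\section{Proofs of Corollary \ref{traces} and Theorem \ref{moving}}\label{sec:moving}

Take $q:X^\circ\to S$ as in Theorem \ref{pres} and put $C=U\times_SX^\circ$.
This is a smooth affine $U$-curve, finite over $\Aff^1_U$, with a diagonal section $\delta$.
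For a $C$-scheme $\cX$ write $p_X:\cX\to X^\circ$ for the projection, and put
$\cY=p_X^{-1}(Y)$ and $\cZ=p_X^{-1}(Z)$. The first step of the next proof is a version of
Panin's trick for finite residue fields \cite{Pa2}.

\begin{prop}\label{curve}
There are an affine \'etale $C$-scheme $\cX$, a lift $\Delta:U\to\cX$ of $\delta$, and a
finite $U$-morphism $\tau:\cX\to\Aff^1_U$ with $\tau\circ\Delta=0$, such that $\cZ$ is finite
over $U$ and the following holds. Let $F$ be the finite set of points of
$\Delta(U)\cup\cY\cup\cZ$ that lie over $\bx$. Then $\tau$ is \'etale at the points of $F$,
and $\tau|_F$ is a closed embedding whose image misses $\{1\}\times U$.
\end{prop}

\begin{proof}
\emph{Step 1.} Choose a finite set $\Gamma$ of closed points of $C$ lying over $\bx$.
We require it to contain all points over $\bx$ of $\delta(U)$ and of the preimage of
$Y\cup Z$, and to meet every component of every fibre $C_x$, $x\in\bx$. Fix a large integer
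$N$. By the Chinese remainder theorem there is a monic $\theta\in\cO(C)[y]$ of degree $N$
such that:\\
-- the constant term of $\theta$ vanishes on $\delta(U)$;\\
-- the reduction $\theta_z$ is separable for each $z\in\Gamma$;\\
-- if $z\in\Gamma$ and $k(z)$ is finite, then $\theta_z$ is irreducible when
$z\notin\delta(U)$, and $\theta_z/y$ is irreducible when $z\in\delta(U)$.

Let $C'=\Spec\cO(C)[y]/(\theta)$ and $\Delta=(\delta,0):U\to C'$. Let $\Gamma'\subset C'$ be
the preimage of $\Gamma$. The finite morphism $C'\to C$ is \'etale at the points of $\Gamma'$.

\emph{Step 2.} For $x\in\bx$ let $J_x$ be the disjoint union of the schemes
$\Spec\cO_{C'_x,z}/\mathfrak m_z^2$ over $z\in\Gamma'_x$. We claim that there is a closed
embedding $t_x:J_x\to\Aff^1_{k(x)}-\{1\}$ taking $\Delta(x)$ to $0$.

Suppose $k(x)$ is infinite. Over an algebraic closure $\kappa$ of $k(x)$, the algebra
$\cO(J_x)$ becomes a product of algebras $\kappa[t]/(t^r)$, so it is generated by one element.
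Being a generator is an open condition, so there is a generator over $k(x)$.
Translate and rescale it to get $t_x$.

Suppose $k(x)$ is finite. Then $\Gamma'_x$ consists of the rational point $\Delta(x)$ and of at
most $|\Gamma|$ points of degree at least $N-1$. Since $N$ is large, $\Aff^1_{k(x)}$ has at least
$|\Gamma|$ closed points of each such degree. At a closed point $z$ of any smooth curve over a
finite field one has $\cO_z/\mathfrak m_z^2\cong k(z)[\epsilon]/(\epsilon^2)$.
The claim follows.

\emph{Step 3.} By Zariski's main theorem, $C'$ is the preimage of $\Aff^1_U$ in a scheme
$\bar C$ finite over $\Pro^1_U$. By prime avoidance, some ample line bundle on $\bar C$ has a
section $s$ that vanishes on $\bar C-C'$ and on the non-\'etale locus of $C'\to C$, but at no
point of $\Gamma'$. Each one-dimensional component of $\bar C_x$ meets $\Gamma'$, so $s$ has
finitely many zeros over $\bx$. By Serre's vanishing theorem, for large $r$ there is a section $s'$
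of the $r$-th power of the bundle that is non-zero at these zeros and equals $t_xs^r$ on each $J_x$.

As in Lemma \ref{forms}(b), the function $\tau=s'/s^r$ is a finite morphism from
$\cX=\bar C-\{s=0\}$ to $\Aff^1_U$. The scheme $\cX$ is affine and \'etale over $C$.
It contains $\Delta(U)$ and the whole preimage of $Z$ in $C'$, since these are finite over $U$ and
their closed points lie in $\Gamma'$. Replace $\tau$ by $\tau-\Delta^*\tau$; this does not change it
on the $J_x$. Since $\tau$ embeds each $J_x$, the differential $d\tau$ generates $\Omega_{\cX/U}$ at
the points of $\Gamma'$, so $\tau$ is \'etale there. It remains to note that $F\subseteq\Gamma'$.
\end{proof}

Below we use repeatedly that a non-empty finite $U$-scheme has a point over $\bx$.

\begin{proof}[Reducing Corollary \ref{traces} to Proposition \ref{curve}]
The scheme $\tau^{-1}(\{0\}\times U)$ is finite over $U$ and \'etale along $\Delta(U)$.
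So it has the form $\Delta(U)\sqcup\cD'_0$. The finite $U$-schemes $\cD'_0\cap\cY$ and
$\cD_1\cap\cY$ have no points over $\bx$, because $\tau$ is injective on $F$ and does not take
the value $1$ there. Hence they are empty. The set $\cY$ is quasi-finite over $U$ by Theorem
\ref{pres}(3).

The sheaves $\Omega_{X^\circ/A}$ and $\Omega_{S/A}$ are free, so the line bundle
$\Omega_{X^\circ/S}$ is trivial. As $\cX$ is \'etale over $U\times_SX^\circ$, the sheaf
$\omega_{\cX/V}$ is trivial as well.

All these data extend over an affine neighbourhood $U'$ of $\bx$. Replace $\cX$ by its connected
component containing $\Delta(U')$, which is irreducible. Then $\tau$ is finite and is \'etale at some
point, so it is surjective.
\end{proof}

\begin{proof}[Reducing Theorem \ref{moving} to Proposition \ref{curve}]
We may assume that $\bx$ meets every component of $Z$. Let $Z^{new}$ be the closure in $X'$ of the
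closed subset $q^{-1}(q(Z^\circ))$ of $X^\circ$. It contains $Z$. A generic point $z$ of $Z^\circ$ is
closed in its fibre over $S$, so $\dim\cO_{S,q(z)}=\dim\cO_{X,z}-1=c-1$ by flatness.
Since $q$ is flat, $Z^{new}$ has pure codimension $c-1$.

On each closed fibre $\cZ_x$ the morphism $\tau$ is unramified, injective and trivial on residue
fields, so it is a closed embedding. By Nakayama's lemma $\tau$ maps $\cZ$ isomorphically onto a
closed subscheme $\cZ'$ of $\Aff^1_U$. This subscheme is finite over $U$ and misses $\{1\}\times U$.

Replace $\cX$ by the \'etale locus of $\tau$, which contains $\cZ$ and $\Delta(U)$. Then $\cZ$ is a
section of the \'etale morphism $\tau^{-1}(\cZ')\to\cZ'$, so $\tau^{-1}(\cZ')=\cZ\sqcup\cZ''$.
The closed set $\cZ''$ misses $\Delta(U)$, because $\tau$ is injective on $F$.
Remove $\cZ''$ from $\cX$ and extend all the data over an affine neighbourhood $U'\subseteq X^\circ$
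of $\bx$.

Since $\cX$ lies over $U'\times_SX^\circ$, we have $\cZ'\subseteq\Aff^1\times(U'\cap Z^{new})$.
So there are morphisms
\begin{equation}\label{zigzag}
\frac{\Aff^1\times U'}{\Aff^1\times(U'-Z^{new})}\longrightarrow
\frac{\Aff^1_{U'}}{\Aff^1_{U'}-\cZ'}\xleftarrow{\ \tau\ }
\frac{\cX}{\cX-\cZ}\xrightarrow{\ p_X\ }\frac{X'}{X'-Z}.
\end{equation}
The morphism $\tau$ is \'etale and identifies $\tau^{-1}(\cZ')$ with $\cZ'$. Therefore the middle
arrow is an isomorphism of Nisnevich sheaves \cite[Section 3, Lemma 1.6]{MV}.
Let $\Phi$ be the composite. Then $\Phi\circ i_0$ is induced by $can$, because $i_0=\tau\circ\Delta$
and $p_X\circ\Delta=can$. The morphism $\Phi\circ i_1$ is constant, because $\cZ'$ misses
$\{1\}\times U'$.
\end{proof}

\section{Proof of Theorem \ref{cousin}}\label{sec:cousinproof}

\begin{proof}[Reducing Theorem \ref{cousin} to Theorem \ref{moving}]
An element of $E^m_{\geq c+1}(U)$ has support in $Z_1\cap U$ for some closed $Z_1\subset X$ of pure
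codimension $c+1\geq2$. By continuity it comes from $E^m_{Z_1\cap X_1}(X_1)$ for some open
neighbourhood $X_1$ of $\bx$. Put $X'=X_1\cup(X-Z_1)$ and $Z=Z_1\cap X_1$. Then $X'_v$ is dense in
$X_v$, and by excision the element comes from some $a\in E^m_Z(X')$.

The arrows in \eqref{zigzag} come from morphisms of pairs, and $E$ inverts the middle one by \'etale
excision. So $a$ gives a class $b$ on $\Aff^1\times U'$ with support in $\Aff^1\times(U'\cap Z^{new})$.
We have $i_1^*b=0$, while $i_0^*b$ is the image of $a$ in $E^m_{U'\cap Z^{new}}(U')$.
By homotopy invariance this image is zero. As $Z^{new}$ has codimension $c$, the map
$E^m_{\geq c+1}(U)\to E^m_{\geq c}(U)$ vanishes.

Hence for $c\geq1$ the long exact sequence
$$\cdots\to E^m_{\geq c+1}(U)\to E^m_{\geq c}(U)\to E^m_{(c)}(U)\to E^{m+1}_{\geq c+1}(U)\to\cdots$$
breaks into the stated short exact sequences. Splicing them gives an exact sequence
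$$0\to E^{m+1}_{\geq1}(U)\to E^{m+1}_{(1)}(U)\to E^{m+2}_{(2)}(U)\to\cdots.$$
Together with the exact sequence $E^m(U)\to E^m(\eta)\to E^{m+1}_{\geq1}(U)$, this proves the last
assertion.
\end{proof}

\end{document}
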